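\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb X}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\norm}[1]{\left\vert #1 \right\vert}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Mob}{\operatorname{Mob}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
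\numberwithin{equation}{section}

\title[A dimension bound for Iwasawa continued fractions]{Discrete Iwasawa continued fractions exist in only finitely many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continued fractions, Iwasawa continued fractions, Heisenberg group, Ford domain, crystallographic group, sphere packing.\\
\indent \emph{2020 Subject Classification:} Primary 11K50, Secondary 22E40, 11H31, 20H15}

\begin{document}

\begin{abstract}
We prove that only finitely many Iwasawa inversion spaces carry a continued fraction algorithm with a discrete modular group. The algorithm may be improper, its digits may involve rotations, and its modular group need not be arithmetic. The result persists when any fixed number of inversions is allowed. The proof combines a rigidity property of groups generated by two parabolic maps with the Kabatiansky--Levenshtein bound and an estimate for the point groups of crystallographic groups.
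\end{abstract}

\maketitle

\section{Introduction}

The continued fraction (CF) expansion
\[
x=\cfrac{1}{a_1+\cfrac{1}{a_2+\cfrac{1}{\ddots}}}
\]
rests on two properties of the integers that pull in opposite directions. The integers are dense enough that every real number lies within distance $1$ of one of them, so the step $x\mapsto 1/x-a$ can be repeated. They are also sparse enough that $x\mapsto x+1$ and $x\mapsto 1/x$ generate a discrete group, so the non-zero denominators of finite CFs stay away from $0$.

The same balance is found in the complex CFs of Hurwitz \cite{Hurwitz}, in the CFs of Rosen \cite{Rosen}, over the quaternions and octonions, and on the Heisenberg group \cite{LVheis}. Lukyanenko and Vandehey \cite{LVerg} unified these systems as \emph{Iwasawa CFs}, which are defined on $\R^n$ and on the complex and quaternionic Heisenberg groups of every dimension. For discrete and proper Iwasawa CFs they proved convergence, ergodicity in the absence of hidden symmetries \cite{LVerg}, and Lagrange's theorem \cite{LVlag}. In \cite{LVconv}, building on work of Dani and Nogueira \cite{DN}, they proved convergence for a large class of improper ones. These theorems place no restriction on the dimension. The examples in \cite{LVconv,LVser}, on the other hand, stop at the octonions, and it is natural to ask whether the theory has examples in all dimensions.

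Obstructions are known under arithmetic assumptions. The modular orbifold of a discrete and proper CF has a single cusp \cite{LVlag}, and Stover \cite{Stover} showed that \emph{arithmetic} rank-one orbifolds with a bounded number of cusps have bounded dimension. If the digits are translations of $\R^n$ whose squared lengths are integers, then the classifications of Nebe \cite{Nebe} and of Brandhorst and Mezzedimi \cite{BM} apply (see Example \ref{ex:leech}). There is also Prokhorov's dimension bound for finite-covolume reflection groups \cite{Prokhorov}. However, a modular group need not be arithmetic (Example \ref{ex:golden}), an improper one may have many cusps, and an inversion need not be a reflection.

In this paper we show that discreteness alone bounds the dimension. We begin with the Euclidean case.

\begin{defi}
A \emph{CF algorithm} on $\R^n$ consists of a discrete group $\Zee\subset\Isom(\R^n)$ of \emph{digits}, a fundamental domain $K$ for $\Zee$ contained in the closed unit ball, and an \emph{inversion} $\iota(x)=Ax/\norm{x}^2$ with $A$ orthogonal. It is \emph{proper} if $\overline K$ lies in the open unit ball. It is \emph{discrete} if the \emph{modular group} $\langle \Zee,\iota\rangle$ is a discrete group of M\"obius transformations.
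\end{defi}

\begin{thm}\label{thm:euclid}
There is an $n_0$ such that no CF algorithm on $\R^n$ with $n\geq n_0$ is discrete.
\end{thm}

No relation between $A$ and $\Zee$ is assumed. Our Main Theorem \ref{thm:main} gives the same conclusion on all Iwasawa inversion spaces, and shows that it cannot be avoided by using a bounded number of different inversions. The constant $n_0$ that comes out of the proof is very large, and we do not determine its optimal value. The Leech lattice shows that $n_0\geq 25$.

\subsection{An outline of the method}

Write $\omega_n$ for the volume of the unit ball of $\R^n$. For a lattice $\Lambda\subset \R^n$, write $\covol\Lambda$ for its covolume and $\min\Lambda$ for the length of a shortest non-zero vector. A set is \emph{$D$-dense} if every point of the ambient space is within distance $D$ of it, and \emph{$\delta$-separated} if its distinct points are at distance at least $\delta$.

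A M\"obius transformation that does not fix $\infty$ has the form $\gamma(x)=p+r^2A(x-q)/\norm{x-q}^2$. We call $r=r(\gamma)>0$ its \emph{radius}; it plays the part of the reciprocal of a denominator. A group $\Gamma$ has \emph{bounded radii} if $r$ is bounded on the elements of $\Gamma$ that do not fix $\infty$. By Shimizu's lemma, discrete modular groups have bounded radii.

The translations in $\Zee$ form a lattice $\Lambda$, and the linear parts of the elements of $\Zee$ form a finite group $G$, the \emph{point group}. Since $K$ lies in the unit ball,
\begin{equation}\label{eq:volumeintro}
\covol\Lambda\leq \norm{G}\,\omega_n .
\end{equation}
We contradict \eqref{eq:volumeintro} by means of three lemmas. The first says that $\Lambda$ is sparse.

\begin{lemma}\label{lemma:sparse}
The following holds for all sufficiently large $n$. Let $\Gamma$ be a group of M\"obius transformations of $\R^n$ with bounded radii. If $\Gamma$ contains an element of radius $1$ and the translations by a lattice $\Lambda$, then $\min \Lambda\geq1$ and
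\[
\covol\Lambda\geq 1.06^n\,\omega_n .
\]
\end{lemma}

The other two say that $G$ is small. The \emph{standard representation} of the alternating group $\Alt(m)$, $m\geq5$, is its action on the vectors of $\C^m$ with coordinate sum $0$. By a \emph{standard $\Alt(m)$} we mean a linear group isomorphic to $\Alt(m)$ all of whose non-trivial irreducible complex constituents are standard. Such a group contains a standard $\Alt(m')$ whenever $5\leq m'\leq m$.

\begin{lemma}\label{lemma:noalt}
For all $D,\delta>0$ there is an $m$, independent of the dimension, such that if $\Zee$ has an orbit that is $D$-dense and $\delta$-separated, then its point group contains no standard $\Alt(m)$.
\end{lemma}

\begin{lemma}\label{lemma:small}
Fix $m\geq 5$. Let $G\subset O(N)$ be a group that preserves a lattice $\Lambda\subset \R^N$ and contains no standard $\Alt(m)$.
\begin{enumerate}
\item We have $\norm{G}\leq C^N$, where $C$ depends only on $m$.
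\item Let $\epsilon,L>0$, and let $N$ be sufficiently large in terms of $m,\epsilon,L$. If $\min\Lambda\geq 1$ and $\covol\Lambda\leq L^N\norm{G}\,\omega_N$, then $\norm G\leq \exp(\epsilon N)$.
\end{enumerate}
\end{lemma}

We comment on where these come from. The inequality $\min\Lambda\geq1$ is classical, and combining it with sphere packing bounds is the usual way to estimate the volume of a cusp \cite{Kellerhals}. To contradict \eqref{eq:volumeintro} in this way, even for trivial $G$, one would need lattice packings to have density below $2^{-n}$, and this is false by the Minkowski--Hlawka theorem. Lemma \ref{lemma:sparse} gains a further factor of almost $2^{n/2}$. A translation fixing $\infty$ and a conjugate of a translation fixing $0$ generate a group that depends on one complex parameter $\rho$, as in the theory of the Riley slice (see \cite{Martin}). Only isolated values of $\rho$ can occur near the imaginary segment from $-2i$ to $2i$. In high dimension most pairs of vectors are nearly orthogonal, so that $\rho$ is nearly imaginary, and most pairs of short vectors are then forced to be exactly orthogonal.

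If all digits are translations, Lemma \ref{lemma:sparse} already proves Theorem \ref{thm:euclid}. In general a point group can have order $2^nn!$. Lemma \ref{lemma:noalt} holds because a dense orbit must come close to the axis of one of many independent rotations. Lemma \ref{lemma:small} is the only place where we use the classification of finite simple groups.

\subsection{General setting}\label{sec:general}

We follow \cite{LVerg,LVlag}. Let $k$ be $\R$, $\C$ or the quaternions $\mathbb H$. The \emph{Iwasawa inversion space} $X=\X^n_k$ is the set $k^n\times\Im k$ with the group law, gauge and metric
\begin{gather*}
(z,t)*(z',t')=(z+z',\,t+t'+2\Im(\overline z\cdot z')),\\
\Norm{(z,t)}=(\norm z^4+\norm t^2)^{1/4},\qquad d(p,q)=\Norm{p^{-1}*q}.
\end{gather*}
The map $(z,t)\mapsto(\sqrt2 z,\norm z^2+t)$ identifies it with the model of \cite{LVconv}, and $\X^n_\R$ is Euclidean space. We write $V$ for $k^n$ viewed as a Euclidean space, and $N=\dim_\R V$. The projection $X\to V$ is $1$-Lipschitz.

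Every isometry of $X$ is a left translation composed with a \emph{rotation}, that is, an automorphism $(z,t)\mapsto(Az,A't)$ with $A$ and $A'$ orthogonal (see \cite{KLD}). Here $A$ determines $A'$, and $A'$ is the identity exactly when $A$ is $k$-linear. An isometry of $X$ therefore induces an isometry of $V$ with linear part $A$.

A \emph{lattice} $\Zee\subset\Isom(X)$ is a discrete subgroup with $\Zee\backslash X$ compact. By the Bieberbach--Auslander theorem \cite{Auslander}, the left translations in $\Zee$ form a lattice in $X$ of finite index in $\Zee$. They project to a lattice $\Lambda\subset V$, and they meet $\Im k$ in a lattice $\Lambda_0$. The linear parts of the elements of $\Zee$ form a finite \emph{point group} $G\subset O(V)$, which preserves $\Lambda$.

The Kor\'anyi inversion $\iota_0$ is an involution of $X\cup\{\infty\}$ that exchanges $0$ and $\infty$ and satisfies
\[
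\Norm{\iota_0p}=\Norm p^{-1},\qquad d(\iota_0p,\iota_0q)=\frac{d(p,q)}{\Norm p\Norm q}.
\]
Together with $\Isom(X)$ and the dilations $(z,t)\mapsto (az,a^2t)$, it generates a group $\Mob(X)$, the isometry group of hyperbolic $(n+1)$-space over $k$. An \emph{inversion} is the composition of $\iota_0$ with a rotation. CF algorithms on $X$, and their discreteness, are now defined just as on $\R^n$.

Every $\gamma\in\Mob(X)$ with $\gamma\infty\neq\infty$ is the composition of an isometry, $\iota_0$, a dilation and another isometry. It therefore has a \emph{radius} $r(\gamma)=r(\gamma^{-1})>0$ such that
\begin{equation}\label{eq:radius}
d(\gamma p,\gamma\infty)=\frac{r(\gamma)^2}{d(p,\gamma^{-1}\infty)},\qquad
d(\gamma p,\gamma q)=\frac{r(\gamma)^2\,d(p,q)}{d(p,\gamma^{-1}\infty)\,d(q,\gamma^{-1}\infty)}.
\end{equation}
The \emph{isometric ball} $B(\gamma)$ is the closed ball of radius $r(\gamma)$ around $\gamma\infty$. For an inversion it is the closed unit ball. We use Shimizu's lemma in the following form \cite{Hersonsky,Kamiya,KP}: a discrete subgroup of $\Mob(X)$ that contains a non-trivial translation by a central element of $X$ has bounded radii.

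\begin{thm}\label{thm:main}
For every $s\geq1$ there is an $n_0(s)$ with the following property. Let $X=\X^n_k$ with $n\geq n_0(s)$, and let $\Gamma\subset \Mob(X)$ be a group containing a lattice $\Zee\subset\Isom(X)$. Suppose that $\Gamma$ is discrete or, more generally, has bounded radii. Then for any $\gamma_1,\dots,\gamma_s\in\Gamma$ not fixing $\infty$,
\[
\bigcup_{g\in\Zee}\ \bigcup_{i=1}^s gB(\gamma_i)\neq X .
\]
In particular, only finitely many Iwasawa inversion spaces carry a discrete CF algorithm.
\end{thm}

\begin{remark}
In the notation of \cite{LVconv}, the denominator $Q$ of a finite point $M(0)$, with $M$ in the modular group, satisfies $\norm Q=r(M\iota)^{-2}$. The integrality condition of that paper places $Q$ in a discrete ring, and so implies bounded radii. Integral CF algorithms are therefore also confined to finitely many spaces.
\end{remark}

To deduce the theorem from the three lemmas, we record what bounded radii give directly.

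\begin{lemma}\label{lemma:radii}
Suppose that $\Gamma\subset\Mob(X)$ has bounded radii and that $\gamma\in\Gamma$ does not fix $\infty$.
\begin{enumerate}
\item If $\Gamma$ contains the translation by a central element $c\neq0$ of $X$, then $r(\gamma)\leq\Norm c$.
\item If $\Gamma$ contains a lattice $\Zee\subset\Isom(X)$ all of whose orbits are $D$-dense, then the $\Zee$-orbit of $\gamma\infty$ is $r(\gamma)^2/(2D)$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha\infty$, $\beta\infty$ and $\infty$ are distinct. Evaluating the limit of $\Norm p\,d(\alpha^{-1}\beta p,\alpha^{-1}\beta\infty)$ as $p\to\infty$ in two ways by \eqref{eq:radius}, we get
\[
r(\alpha^{-1}\beta)=\frac{r(\alpha)\,r(\beta)}{d(\alpha\infty,\beta\infty)}.
\]
Let $R$ be the supremum of the radii in $\Gamma$. Taking $\beta=g\alpha$, we find that
\begin{equation}\label{eq:separation}
d(\alpha\infty,g\alpha\infty)\geq r(\alpha)^2/R
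\end{equation}
for every $\alpha\in\Gamma$ not fixing $\infty$ and every isometry $g\in\Gamma$ that moves $\alpha\infty$.

In case (1), the translation moves every point by $\Norm c$. Letting $r(\alpha)\to R$ in \eqref{eq:separation} gives $R\leq \Norm c$. In case (2), the closed $D$-balls around the points of any orbit form a locally finite cover of the connected unbounded space $X$, so two of them meet. Thus for each $\alpha$ some $g\in\Zee$ moves $\alpha\infty$ by a positive distance at most $2D$. This gives $R\leq 2D$, and \eqref{eq:separation} with $\alpha=\gamma$ finishes the proof.
\end{proof}

We prove Lemma \ref{lemma:noalt} for lattices in $\Isom(X)$, for every Iwasawa inversion space $X$. When $k\neq\R$, Lemma \ref{lemma:sparse} is replaced by the stronger and easier bound $\covol\Lambda\geq 3^{-N}$ of Lemma \ref{lemma:heisenberg}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
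Suppose that the balls cover $X$. After conjugating by a dilation and renumbering, we may assume that $1=r(\gamma_1)\geq r(\gamma_i)$ for all $i$. Projecting to $V$, we see that the $\Lambda$-translates of $s\norm G$ unit balls cover $V$. Hence
\begin{equation}\label{eq:volume}
\covol\Lambda\leq s\norm G\,\omega_N .
\end{equation}
The connected space $\Zee\backslash X$ is a union of $s$ compact sets of diameter at most $2$, so every $\Zee$-orbit is $2s$-dense. By Lemma \ref{lemma:radii}, the orbit of $\gamma_1\infty$ is $1/(4s)$-separated. By Lemma \ref{lemma:noalt}, $G$ contains no standard $\Alt(m)$, for some $m$ depending only on $s$.

If $k\neq\R$, then \eqref{eq:volume} and Lemmas \ref{lemma:heisenberg} and \ref{lemma:small}(1) give $3^{-N}\leq sC^N\omega_N$. This fails for large $N$, because $\omega_N^{1/N}\to0$.

If $k=\R$ and $n$ is large, then $\min\Lambda\geq1$, so \eqref{eq:volume} and Lemma \ref{lemma:small}(2) give $\norm G\leq1.01^n$. Lemma \ref{lemma:sparse} now gives $1.06^n\leq s\cdot1.01^n$, which also fails for large $n$.

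For the last statement, take $s=1$ and $\gamma_1=\iota$.
\end{proof}

\subsection{Examples}

\begin{example}
Discreteness cannot be dropped. For every $n$, the lattice $\Zee=n^{-1/2}\Z^n$ and its Dirichlet domain give a proper CF algorithm on $\R^n$.
\end{example}

\begin{example}\label{ex:leech}
Let $L\subset \R^n$ be an even lattice with covering radius at most $\sqrt2$. Take $\Zee=L/\sqrt2$ and $\iota(x)=x/\norm x^2$, and let $K$ be the Dirichlet domain. The modular group preserves the Lorentzian lattice $L\oplus \mathrm{II}_{1,1}$, so the algorithm is discrete. It is proper when the covering radius is less than $\sqrt 2$.

The choice $L=E_8\oplus A_2$ gives a proper algorithm on $\R^{10}$. The Leech lattice has covering radius exactly $\sqrt2$ \cite[Ch.~23]{CS} and gives an improper algorithm on $\R^{24}$, to which the convergence theorem of \cite{LVconv} applies. Within this family both dimensions are maximal. For the first this is Nebe's theorem \cite{Nebe}. For the second, Conway's argument \cite[Ch.~27]{CS} bounds the inner products of the simple roots with a null vector, and one then applies \cite{Nikulin,BM}. We do not know whether any discrete algorithm exists on $\R^n$ with $n>24$.
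\end{example}

\begin{example}\label{ex:golden}
Take $\iota(z)=1/\overline z$ on $\C$, and let $\Zee$ be the Eisenstein integers scaled by the golden ratio $2\cos(\pi/5)$. The Dirichlet domain has radius $2\cos(\pi/5)/\sqrt3<1$, and the unit circle meets the lines bounding it at angle $\pi/5$. The modular group is a lattice inside the Coxeter group $[5,3,6]$, which is not arithmetic. So even a proper discrete algorithm need not come from a ring of integers.
\end{example}

\begin{example}
Let $\Gamma\subset\Mob(X)$ be discrete of finite covolume, with a cusp at $\infty$, and let $\Zee$ be the stabilizer of $\infty$. Suppose that the Ford region of $\Gamma$ is cut out by $s$ orbits of isometric spheres under $\Zee$. The corresponding closed balls cover $X$, since otherwise the covolume would be infinite. By Theorem \ref{thm:main}, $s$ tends to infinity with the dimension, uniformly over all cusped real, complex and quaternionic hyperbolic orbifolds. If $\Zee$ consists of translations, then \eqref{eq:volume} and Lemmas \ref{lemma:sparse} and \ref{lemma:heisenberg} give $s\geq1.06^n$ for large $n$.
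\end{example}

\section{Proof of Lemma \ref{lemma:sparse}}

In Section \ref{sec:gap} we show that short, nearly orthogonal vectors are orthogonal. In Section \ref{sec:euclid} we turn this into a volume bound. Section \ref{sec:heis} treats the Heisenberg groups.

\subsection{Two parabolic maps}\label{sec:gap}

Let $\Gamma$ and $\Lambda$ be as in Lemma \ref{lemma:sparse}, with $n\geq2$. Lemma \ref{lemma:radii}(1) gives $\min\Lambda\geq 1$. Write $\tau_x$ for the translation by $x$, and put $\sigma(x)=x/\norm x^2$. After conjugating $\Gamma$ by a translation, the element of radius $1$ has the form $\gamma=A\sigma\tau_q$ with $A$ orthogonal. Then $\gamma\tau_x\gamma^{-1}=\sigma\tau_{Ax}\sigma$. So $\Gamma$ contains $\sigma\tau_y\sigma$ for every $y$ in the lattice $\Lambda'=A\Lambda$, which is isometric to $\Lambda$.

Throughout this section we fix $T=1.99$.

\begin{lemma}\label{lemma:gap}
There is an absolute constant $\eta\in(0,1)$ such that if $x\in\Lambda$ and $y\in\Lambda'$ satisfy $\norm x\norm y\leq T$ and $\norm{\langle x,y\rangle}<\eta$, then $\langle x,y\rangle=0$.
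\end{lemma}

\begin{proof}
We may assume that $x\neq0$. Choose a plane through $0$ containing $x$ and $y$, and identify it isometrically with $\C$. The maps $\tau_x$ and $\sigma\tau_y\sigma$ preserve $\C\cup\{\infty\}$ and act on it by the matrices
\[
a=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad b=\begin{bmatrix}1&0\\ \overline y&1\end{bmatrix}.
\]
By \eqref{eq:radius}, a word in $a$ and $b$ with lower left entry $c\neq0$ comes from an element of $\Gamma$ of radius $1/\norm c$. By Lemma \ref{lemma:radii}(1), we then have $\norm{cx}\geq1$.

Put $\rho=x\overline y$, so that $\norm\rho=\norm x\norm y$ and $\Re\rho=\langle x,y\rangle$. Conjugate by the diagonal matrix that divides upper right entries by $x$ and multiplies lower left entries by $x$. The commutator $aba^{-1}b^{-1}$ becomes
\[
\begin{bmatrix}1+\rho+\rho^2&-\rho\\ \rho^2&1-\rho\end{bmatrix}.
\]
The lower left entry of its $j$-th power is the non-zero polynomial
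\[
c_j(\rho)=\rho^2\,U_{j-1}(1+\rho^2/2),
\]
where $U_{j-1}(\cos\theta)=\sin j\theta/\sin\theta$ is a Chebyshev polynomial. Therefore $\rho$ lies in the set
\[
\mathcal R=\{\rho\in\C : \text{for every $j\geq1$, either } c_j(\rho)=0\text{ or }\norm{c_j(\rho)}\geq1\},
\]
which does not depend on $n$ or $\Gamma$.

For real $t$ with $0<\norm t<2$, write $1-t^2/2=\cos\theta$ with $0<\theta<\pi$. Then $c_j(it)=-t^2\sin j\theta/\sin\theta$ has modulus less than $1$ for a suitable $j\geq 1$. Also $c_1(0)=0$. The open sets $\{\norm{c_j}<1\}$ thus cover the compact segment $\{it:\norm t\leq T\}$, and finitely many of them suffice. Each meets $\mathcal R$ only in roots of $c_j$. So some neighborhood of the segment contains only finitely many points of $\mathcal R$. If $\eta$ is small enough, every point of $\mathcal R$ with $\norm{\Im\rho}\leq T$ and $\norm{\Re\rho}<\eta$ is therefore purely imaginary.
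\end{proof}

\subsection{Proof over Euclidean space}\label{sec:euclid}

Let $\kappa$ be the largest size of a $1$-separated subset of the closed unit ball of $\R^n$. Lifting such a set vertically to the upper hemisphere of the unit sphere in $\R^{n+1}$ does not decrease distances, so $\kappa$ is at most the kissing number of $\R^{n+1}$. Kabatiansky and Levenshtein \cite{KL} (see also \cite[Ch.~9]{CS}) bounded this number by $2^{(0.4014\ldots+o(1))n}$. Hence $\kappa\leq2^{0.402n}$ for large $n$.

We will use this in the following way. Let $\Norm\cdot_*$ be any Euclidean norm on $\R^n$, let $E$ be a measurable subset of its unit ball, and let $L$ be a lattice. Suppose that every non-zero $v\in L\cap(E-E)$ has $\Norm v_*\geq1$. Then each translate of $E$ contains at most $\kappa$ points of $L$, and averaging over translates gives
\begin{equation}\label{eq:packing}
\operatorname{vol}E\leq\kappa\covol L .
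\end{equation}

Choose $y_1,\dots,y_n\in\Lambda'$ successively, with $y_j$ a shortest vector outside the span of $y_1,\dots,y_{j-1}$. Put $\lambda_j=\norm{y_j}$, so that $1\leq\lambda_1\leq\dots\leq\lambda_n$. Let $v_1,\dots,v_n$ denote the coordinates of a vector $v$ in the orthonormal basis obtained from $y_1,\dots,y_n$ by the Gram--Schmidt process.

The first estimate is the usual proof of Minkowski's second theorem. Use the norm $\Norm v_*^2=\sum v_j^2/\lambda_j^2$. If $v\in\Lambda'$ is non-zero and $j$ is the \emph{last} index with $v_j\neq0$, then $\norm v\geq\lambda_j$, and so $\Norm v_*\geq\norm v/\lambda_j\geq1$. Applying \eqref{eq:packing} to $\Lambda'$ and the whole unit ball gives
\begin{equation}\label{eq:first}
\omega_n\prod_j\lambda_j\leq\kappa\covol\Lambda .
\end{equation}

For the second estimate, put $\mu_j=\min(\lambda_j,T)$ and use instead the norm $\Norm v_*^2=\sum\mu_j^2v_j^2/T^2$. Let
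\[
E=\{v:\Norm v_*\leq1,\text{ and }\norm{\langle v,y_j\rangle}<\eta/2\text{ for all $j$ with }\lambda_j\leq T\}.
\]
If $\lambda_j\leq T$, then $\norm{\langle v,y_j\rangle}\leq T\norm v\leq 4\Norm v_*$. The part of a unit ball on which a linear functional of norm at most $4$ has modulus at least $\eta/2$ has relative volume at most $(1-\eta^2/64)^{n/2}$. There are at most $n$ such conditions. So for large $n$ the set $E$ fills at least half of the unit ball of $\Norm\cdot_*$, and
\[
\operatorname{vol}E\geq\frac{\omega_nT^n}{2\prod_j\mu_j}\geq\frac{\omega_nT^n}{2\prod_j\lambda_j}.
\]

Let $v\in\Lambda\cap(E-E)$ be non-zero, and let $j$ be the \emph{first} index with $\langle v,y_j\rangle\neq0$. Then $v_1=\dots=v_{j-1}=0$, so $\Norm v_*\geq\mu_j\norm v/T$. If $\lambda_j>T$, the right side equals $\norm v\geq1$. If $\lambda_j\leq T$, then $0<\norm{\langle v,y_j\rangle}<\eta$, and Lemma \ref{lemma:gap} gives $\mu_j\norm v=\norm{y_j}\norm v>T$. In both cases $\Norm v_*\geq1$, and \eqref{eq:packing} gives
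\begin{equation}\label{eq:second}
\frac{\omega_nT^n}{2\prod_j\lambda_j}\leq\kappa\covol\Lambda .
\end{equation}

Multiplying \eqref{eq:first} by \eqref{eq:second}, we obtain
\[
\covol\Lambda\geq\frac{T^{n/2}}{\sqrt2\,\kappa}\,\omega_n .
\]
Since $\sqrt{1.99}/2^{0.402}>1.067$, this proves Lemma \ref{lemma:sparse}. \qed

\subsection{Proof over Heisenberg groups}\label{sec:heis}

\begin{lemma}\label{lemma:heisenberg}
Let $k\neq\R$. Suppose that $\Gamma\subset\Mob(X)$ has bounded radii and contains a lattice $\Zee\subset\Isom(X)$ and an element of radius $1$. Then $\covol\Lambda\geq3^{-N}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:radii}(1), $\min\Lambda_0\geq1$. The product of the minima of a lattice and its dual is at most Hermite's constant, which is $1$ in dimension $1$ and $2^{1/3}$ in dimension $3$. So the dual of $\Lambda_0$ contains a vector $u\in\Im k$ with $0<\norm u\leq2^{1/3}$.

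The commutator of $(z,t)$ and $(z',t')$ is $(0,4\Im(\overline z\cdot z'))$. Hence the bilinear form
\[
(z,z')\mapsto\langle u,4\Im(\overline z\cdot z')\rangle=\langle 4zu,z'\rangle
\]
takes integer values on $\Lambda$. The map $z\mapsto 4zu$ is a similarity of ratio $4\norm u$. The determinant of the form on a basis of $\Lambda$ is therefore a non-zero integer of absolute value $(4\norm u)^N(\covol\Lambda)^2$. Since $4\norm u<9$, the lemma follows.
\end{proof}

\begin{remark}
Suppose that a discrete CF algorithm has only translations as digits. Comparing $(4\norm u)^{-N/2}$ with $\omega_N$ then gives explicit bounds: $n\leq31$ for $k=\C$ and $n\leq20$ for $k=\mathbb H$.
\end{remark}

\section{Proof of Lemma \ref{lemma:noalt}}

Let $X$ be any Iwasawa inversion space, and let $\Zee\subset \Isom(X)$ be a lattice with an orbit that is $D$-dense and $\delta$-separated. Fix an integer $\ell>(6D/\delta)^2$, put $m=630\ell$, and suppose that the point group $G$ contains a standard $\Alt(m)$. This subgroup has no non-trivial homomorphism to $O(3)$. So it acts trivially on $\Im k$, and its elements are $k$-linear.

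By the \emph{support} of an orthogonal map, or of a group of them, we mean the orthogonal complement of its fixed space in $V$.

\subsection{Independent rotations}

Partition $\{1,\dots,m\}$ into $126\ell$ sets $S_i$ of size $5$. Let $U_i$ be the support of $\Alt(S_i)$, and let $g_i$ be a $5$-cycle on $S_i$. In the standard representation, $g_i$ has the same fixed vectors as $\Alt(S_i)$, and $\Alt(S_j)$ fixes the image of $g_i-1$ pointwise for $j\neq i$. So $U_i$ is also the support of $g_i$, and the spaces $U_i$ are pairwise orthogonal.

Write $g_i$ as the commutator of two elements of $\Alt(S_i)$. Lift these two elements to $\Zee$, and let $h_i$ be the commutator of the lifts. On $V=U_i\oplus U_i^\perp$ the lifts act factor by factor, and by translations on the second factor. So $h_i$ acts trivially on the second factor. It has a fixed point in the first factor, because $g_i-1$ is invertible on $U_i$. By orthogonality, the $h_i$ have a common fixed point in $V$. After conjugating $\Zee$ by a left translation we may assume that this point is $0$. Then
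\[
h_i(z,t)=(g_iz,\,t+c_i)\qquad\text{for some }c_i\in\Im k .
\]

Since $h_i^5\in\Zee$, we have $5c_i\in\Lambda_0$. The group $\Lambda_0/5\Lambda_0$ has at most $125$ elements. So among any $126$ indices there are $i\neq j$ with $c_i-c_j\in\Lambda_0$. Composing $h_ih_j^{-1}$ with a translation from $\Lambda_0$, we find that $\Zee$ contains the rotation $(z,t)\mapsto(g_ig_j^{-1}z,t)$.

Apply this to $\ell$ disjoint sets of $126$ indices. We obtain non-trivial rotations $(z,t)\mapsto(A_iz,t)$ in $\Zee$, for $1\leq i\leq \ell$, whose supports $W_1,\dots,W_\ell$ are pairwise orthogonal $k$-subspaces.

\subsection{A point near an axis}

Let $p=(z,t)\in X$, and let $w_i$ be the component of $z$ in $W_i$. Since $A_i$ fixes $z-w_i$, which is $k$-orthogonal to $W_i$, we have
\[
p^{-1}*(A_iz,t)=\bigl(A_iw_i-w_i,\,-2\Im(\overline{w_i}\cdot A_iw_i)\bigr).
\]
So the $i$-th rotation moves $p$ by at most $20^{1/4}\norm{w_i}\leq 3\norm{w_i}$, and it does move $p$ if $w_i\neq0$.

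Choose $y_i\in W_i$ with $\norm{y_i}=\delta/6$, and take $p$ in the given orbit within distance $D$ of $(y_1+\dots+y_\ell,0)$. Then $\sum_i\norm{w_i-y_i}^2\leq D^2$. By the choice of $\ell$, some $i$ has $\norm{w_i-y_i}<\delta/6$, and thus $0<\norm{w_i}<\delta/3$. The $i$-th rotation then moves $p$ by a positive distance less than $\delta$. This contradicts the separation of the orbit. \qed

\section{Proof of Lemma \ref{lemma:small}}

We first show that, after passing to a subgroup of small index, $G$ acts on each irreducible constituent through a group of bounded order. This gives part (1). For part (2), we show that if this subgroup is exponentially large, then $\Lambda$ has many endomorphisms of bounded norm and small rank, and that these force $\covol\Lambda$ to be large.

We use the following results on finite groups.
\begin{enumerate}
\item[(F1)] (Jordan, Schur \cite[\S36]{CR}) A finite subgroup of $\GL_e(\C)$ has an abelian normal subgroup of index at most $J(e)=(\sqrt{8e}+1)^{2e^2}$.
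\item[(F2)] (Mar\'oti \cite{Maroti}) A primitive subgroup of $\Sym(m)$ not containing $\Alt(m)$ has order less than $50\,m^{\sqrt m}$.
\item[(F3)] Let $E\subset\GL_d(\C)$ be a finite irreducible quasisimple group and $S=E/Z(E)$. If $S$ is not alternating, then $\log\norm S=O(\log^2d)$. If $S=\Alt(m)$ with $m$ large, then either $d\geq m^2/5$, or $E=\Alt(m)$ in its standard representation. See \cite{LS,Rasala} and \cite[\S5.3]{KlL}.
\item[(F4)] A finite simple group $S$ is generated by two elements, so $\norm{\Aut S}\leq\norm S^2$. See \cite{AG}.
\end{enumerate}

\subsection{Large irreducible groups}

The primitive case of the next lemma follows the analysis of the generalized Fitting subgroup used by Weisfeiler \cite{Weisfeiler} and Collins \cite{Collins} to sharpen Jordan's theorem.

\begin{lemma}\label{lemma:irreducible}
Let $\epsilon>0$, and let $d$ be sufficiently large in terms of $\epsilon$. Let $P\subset\GL_d(\C)$ be finite and irreducible. Suppose that
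\begin{equation}\label{eq:costly}
\log[P:P']\geq\epsilon\Bigl(\sum_i d_i^{0.9}-d^{0.9}\Bigr)
\end{equation}
whenever $P'$ is a subgroup of $P$ and $\C^d$ is a direct sum of $P'$-invariant subspaces of dimensions $d_i$. Then there are integers $m\geq7$ and $e\leq(\log m)^2$ such that one of the following holds:
\begin{enumerate}
\item[(I)] $\C^d$ is a direct sum of $m$ subspaces of dimension $e$, which $P$ permutes as $\Alt(m)$ or $\Sym(m)$;
\item[(II)] $P$ has a normal subgroup $\Alt(m)$, for which $\C^d$ is a sum of $e$ standard representations.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $x-x^{0.9}\geq x/15$, valid for $x\geq2$.

Suppose first that $P$ is imprimitive. Choose a system of imprimitivity with the least number $m\geq2$ of blocks, each of dimension $e=d/m$. The group $\overline P\subset\Sym(m)$ induced on the blocks is primitive. Applying \eqref{eq:costly} to the kernel of this action gives
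\[
m\log m\geq\log\norm{\overline P}\geq\epsilon\, e^{0.9}m/15 .
\]
Since $d=me$ is large, it follows that $m$ is large and that $e\leq(\log m)^2$. By (F2), $\overline P$ contains $\Alt(m)$. This is case (I).

Now suppose that $P$ is primitive. Its center $Z$ consists of scalars, so \eqref{eq:costly} gives
\begin{equation}\label{eq:primitive}
\log[P:Z]\geq\epsilon d/15 .
\end{equation}
By Clifford's theorem, $\C^d$ is isotypic for every normal subgroup of $P$. In particular, abelian normal subgroups lie in $Z$. Let $F$ be the Fitting subgroup, let $E_1,\dots,E_t$ be the components of $P$, and put $S_i=E_i/Z(E_i)$. The central product $F^*=FE_1\cdots E_t$ contains its own centralizer, which is therefore $Z$.

The group $F$ has class at most $2$, since otherwise the penultimate non-trivial term of its lower central series would be abelian, normal and non-central. Hence $[F:Z]=f^2$, where $f$ is the degree of an irreducible constituent of $F$. Let $d_i\geq2$ be the degree of an irreducible constituent of $E_i$. An irreducible constituent of $F^*$ is a tensor product, so $fd_1\cdots d_t\leq d$. In particular $t\leq\log_2d$.

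We count the automorphisms that $P$ induces on $F^*$. The group $F$ is generated by $Z$ and at most $2\log_2d$ further elements. Each of these has at most $d^3$ conjugates under $P$, because a coset of $Z$ contains at most $d$ matrices of any given determinant. On $E_1\cdots E_t$, the group $P$ induces at most $t!\prod_i\norm{\Aut S_i}$ automorphisms. By (F4),
\[
\log[P:Z]\leq2\sum_i\log\norm{S_i}+O(\log^2d).
\]
By (F3), $\log\norm{S_i}=O(\sqrt d\log d)$, unless $E_i=\Alt(m)$ acts by standard representations and $m-1>\sqrt d$. There is at most one such exceptional component, and by \eqref{eq:primitive} there is at least one. Being unique, it is normal in $P$. Write $d=(m-1)e$. Then
\[
\epsilon d/15\leq2m\log m+O(\sqrt d\log^2d),
\]
which gives $e\leq(\log m)^2$ for large $d$. This is case (II).
\end{proof}

\subsection{Subgroups with bounded constituents}

\begin{lemma}\label{lemma:dichotomy}
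For every $\epsilon>0$ and $m_0\geq5$ there is a $b$ with the following property. If a finite group $G\subset\GL_N(\C)$ contains no standard $\Alt(m_0)$, then it has a subgroup of index at most $\exp(\epsilon N)$ whose irreducible constituents all have dimension at most $b$.
\end{lemma}

\begin{proof}
Choose a subgroup $H\subset G$ that maximizes
\[
\log\norm H+\epsilon\sum_W(\dim W)^{0.9},
\]
where $W$ runs over the summands of a decomposition of $\C^N$ into irreducible $H$-modules. The second term lies between $0$ and $\epsilon N$, so $[G:H]\leq\exp(\epsilon N)$. Since $x\mapsto x^{0.9}$ is subadditive, the contribution of a summand cannot decrease on passing to a subgroup. By maximality, the image of $H$ in each $\GL(W)$ therefore satisfies \eqref{eq:costly}.

By Lemma \ref{lemma:irreducible}, there is a $b_0=b_0(\epsilon)$ such that every $W$ of dimension greater than $b_0$ has type (I) or (II), with parameters $m_W$ and $e_W$. In both cases we get a homomorphism $\pi_W:H\to\Sym(m_W)$ whose image contains $\Alt(m_W)$. For type (II) it is given by conjugation, since $\Aut(\Alt(m_W))=\Sym(m_W)$.

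Suppose that some $W$ has dimension greater than $b$. Let $m$ be the largest of the $m_W$, and let $\pi:H\to\Sym(m)$ be a corresponding homomorphism. Then $m(\log m)^2>b$. So by taking $b$ large we make $m$ as large as we wish in terms of $b_0$ and $m_0$. In particular $b_0\leq(\log m)^2$ and $m\geq m_0$. We will find a standard $\Alt(m)$ in $H$, which is a contradiction.

For $S\subset\{1,\dots,m\}$ with $\norm S\geq m/2$, call a subgroup of $H$ a \emph{minimal cover} of $\Alt(S)$ if $\pi$ maps it onto $\Alt(S)$ and it is minimal with this property. Every proper normal subgroup of a minimal cover lies in $\ker\pi$, so every non-trivial quotient of it maps onto $\Alt(S)$. Since $m$ is large, (F1) implies:
\begin{equation}\label{eq:cover}
\text{a minimal cover has no non-trivial representation of dimension $\leq(\log m)^2$.}
\end{equation}

Let $L$ be a minimal cover of $\Alt(m)$; it is perfect. If $\pi_W(L)$ is non-trivial, then it is a perfect subgroup of $\Sym(m_W)$ of order at least $m!/2$. This forces $m_W=m$ and $\pi_W(L)=\Alt(m)$, and then $\pi_W$ and $\pi$ have the same kernel on $L$. After renumbering, we may therefore assume that each $\pi_W$ is either trivial on $L$ or equal to $\pi$ on $L$. We examine the summands in turn.
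\begin{itemize}
\item If $\dim W\leq b_0$, or if $W$ has type (I) and $\pi_W(L)$ is trivial, then $L$ acts trivially on $W$ by \eqref{eq:cover}.
\item If $W$ has type (II), then $g\in L$ acts on $W$ as $\pi_W(g)u(g)$. Here $\pi_W(g)$ is viewed as an element of the normal subgroup $\Alt(m_W)$, and $u(g)$ lies in its centralizer $\GL_{e_W}(\C)$. The map $u$ is a homomorphism, so it is trivial by \eqref{eq:cover}.
\item Otherwise $W$ has type (I), and $L$ permutes its $m$ blocks according to $\pi$.
\end{itemize}
Let $Y$ be the sum of the summands of the first two kinds, and let $B_i$ be the sum of the $i$-th blocks of the summands of the third kind. Then
\[
\C^N=Y\oplus B_1\oplus\dots\oplus B_m .
\]
The group $L$ acts on $Y$ through $\pi$, with only trivial and standard constituents, and $gB_i=B_{\pi(g)i}$ for $g\in L$.

We finish with Bochert's commutator trick. Choose sets $S,S'$ of size at least $m/2$ with union $\{1,\dots,m\}$ and intersection $\{1\}$. Choose minimal covers $L_S,L_{S'}\subset L$ of $\Alt(S)$ and $\Alt(S')$. By \eqref{eq:cover}, applied to each block, $L_S$ acts trivially on $B_i$ for $i\notin S$, and $L_{S'}$ acts trivially on $B_i$ for $i\notin S'$. Put $g_1=1$. For each $i\neq1$ choose $g_i$ with $\pi(g_i)1=i$, taking it in $L_S$ if $i\in S$ and in $L_{S'}$ if $i\in S'$.

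Let $i\in S\setminus\{1\}$, $j\in S'\setminus\{1\}$ and $c=g_ig_jg_i^{-1}g_j^{-1}$. Following a vector through the four factors, one finds that
\[
cv=g_iv,\qquad cg_iv=g_jv,\qquad cg_jv=v\qquad(v\in B_1),
\]
and that $c$ acts trivially on $B_l$ for $l\notin\{1,i,j\}$. In the same way $\pi(c)$ is the $3$-cycle $(1\,i\,j)$. So $cg_lv=g_{\pi(c)l}v$ for all $l$ and all $v\in B_1$. This identity passes to the group generated by all these commutators. That group therefore acts on $\C^N$ through $\pi$, with only trivial and standard constituents. Since the $3$-cycles $(1\,i\,j)$ generate $\Alt(m)$, it is a standard $\Alt(m)$.
\end{proof}

\begin{lemma}\label{lemma:boundedimage}
Let $G$ be as in Lemma \ref{lemma:small}, and let $\epsilon>0$. There are a constant $\beta=\beta(\epsilon,m)\geq2$ and a subgroup $H\subset G$ of index at most $\exp(\epsilon N)$ such that $H$ acts on each of its irreducible constituents through a group of order at most $\beta$.
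\end{lemma}

\begin{proof}
Let $H'$ and $b$ be given by Lemma \ref{lemma:dichotomy}, applied with $\epsilon/2$. Decompose $\Lambda\otimes\Q$ into irreducible rational $H'$-modules, and consider one of them, of dimension $u$. Its complex constituents are Galois conjugate, so the image of $H'$ acts faithfully on each of them. An eigenvalue of an element of the image is a root of unity of degree at most $u$ over $\Q$. It has order at most $2u^2$, so there are at most $4u^4$ possibilities for it. Diagonalizing the abelian subgroup provided by (F1), we see that the image has order at most $J(b)(4u^4)^b$.

Choose $u_0$ so that this bound is at most $\exp(\epsilon u/2)$ for all $u>u_0$. Let $H$ be the kernel of the action of $H'$ on the rational summands of dimension greater than $u_0$. Then $[H':H]\leq\exp(\epsilon N/2)$, and we can take $\beta=J(b)(4u_0^4)^b$.
\end{proof}

\subsection{Endomorphisms of small rank}

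When $H$ is a group of diagonal sign changes, the next lemma concerns componentwise products of words in a binary code. It is related to Randriambololona's Singleton bound for such products \cite{Rand}.

\begin{lemma}\label{lemma:operators}
For all $\epsilon>0$ and $\beta\geq2$ there are $c>0$ and $M\geq1$ with the following property. Suppose that a finite group $H\subset O(N)$ has order at least $\exp(\epsilon N)$ and acts on each irreducible constituent through a group of order at most $\beta$. Then there is a finite family of integer linear combinations of elements of $H$, each of operator norm at most $M$ and rank at most $M\sqrt N$, whose common kernel has codimension at least $cN$.
\end{lemma}

\begin{proof}
Write $\R^N=\bigoplus_{i\in I}V_i$ with each $V_i$ irreducible. Then $\dim V_i\leq\beta$ and $\norm I\leq N$. For $S\subset I$, let $H_S$ be the normal subgroup of elements that act trivially on every $V_j$ with $j\in S$. Say that $i$ is \emph{free from $S$} if $H_S$ acts non-trivially on $V_i$. In that case $i$ is also free from every subset of $S$. If $f(S)$ is the number of indices free from $S$, then
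\[
\exp(\epsilon N)\leq[H:H_S]\,\norm{H_S}\leq\beta^{\norm S+f(S)} .
\]

Put $c=\epsilon/(4\log\beta)$ and fix an integer $\ell\geq1/(2c)$. Color the elements of $I$ independently and uniformly at random with $\ell$ colors, and let $S$ be one of the color classes. Then
\[
\mathbb E\,f(S)\geq4cN-N/\ell\geq2cN .
\]
So at least $cN$ indices $i$ are free from $S$ with probability at least $c$. Fix such an $i$.

Let $\Delta(S)$ be the least number of elements that must be removed from $S$ to obtain a set from which $i$ is free. Changing one color changes $\Delta$ by at most $1$, so the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives $\operatorname{Var}\Delta\leq N$. On the other hand $\Delta=0$ with probability at least $c$, so $\operatorname{Var}\Delta\geq c\,(\mathbb E\Delta)^2$. Hence $\mathbb E\Delta\leq\sqrt{N/c}$. Summing over the colors, we find sets $S_1,\dots,S_\ell$, from each of which $i$ is free, that together omit at most $\ell\sqrt{N/c}$ elements of $I$.

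Each $H_{S_j}$ is normal in $H$ and acts non-trivially on the irreducible module $V_i$, so it fixes no non-zero vector of $V_i$. We can therefore choose $h_j\in H_{S_j}$ successively in such a way that
\[
a_i=(h_\ell-1)\cdots(h_1-1)
\]
is non-zero on $V_i$. This operator has norm at most $2^\ell$. It vanishes on every summand indexed by $S_1\cup\dots\cup S_\ell$, so its rank is at most $\beta\ell\sqrt{N/c}$.

The operators $a_i$ preserve each summand. Their common kernel is thus a direct sum of subspaces of the summands, and at least $cN$ of these subspaces are proper.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:small}]
Lemma \ref{lemma:boundedimage} with $\epsilon=1$ gives $\norm G\leq\exp(N)\beta^N$. This is part (1).

For part (2), suppose that $\norm G>\exp(\epsilon N)$. Lemma \ref{lemma:boundedimage}, applied with $\epsilon/2$, gives a subgroup $H$ of order at least $\exp(\epsilon N/2)$. Let $a_1,\dots,a_t$ be the operators provided by Lemma \ref{lemma:operators}; the constants $c$ and $M$ depend only on $\epsilon$ and $m$. Each $a_j$ maps $\Lambda$ into $\Lambda$. So the subspaces
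\[
W_0=\R^N,\qquad W_j=W_{j-1}\cap\ker a_j\quad(1\leq j\leq t),\qquad W_{t+1}=0
\]
are spanned by their intersections with $\Lambda$. For $1\leq j\leq t+1$, let $\Lambda_j$ be the orthogonal projection of $\Lambda\cap W_{j-1}$ to $W_{j-1}\cap W_j^\perp$, and let $n_j$ be its rank. Then
\[
\covol\Lambda=\prod_j\covol\Lambda_j ,
\]
where here and below we omit the indices with $n_j=0$.

For $j\leq t$ we have $n_j\leq M\sqrt N$, and these $n_j$ add up to at least $cN$. If $v\in\Lambda\cap W_{j-1}$ has non-zero projection $v'$, then $a_jv'=a_jv$ is a non-zero vector of $\Lambda$. Hence $\min\Lambda_j\geq1/M$. The same bound holds for $\Lambda_{t+1}\subset\Lambda$. The open cubes of side $1/(M\sqrt{n_j})$ centered at the points of $\Lambda_j$ are therefore disjoint. For $N\geq M^2$ we conclude that
\[
\covol\Lambda\geq M^{-N}\prod_jn_j^{-n_j/2}\geq M^{-N}N^{-N/2}\bigl(\sqrt N/M\bigr)^{cN/2}.
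\]
On the other hand, our assumption, part (1) and the bound $\omega_N\leq(18/N)^{N/2}$ give
\[
\covol\Lambda\leq\bigl(\sqrt{18}\,LC\bigr)^NN^{-N/2}.
\]
These two inequalities are incompatible for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. Guralnick, \emph{Some applications of the first cohomology group}, J. Algebra \textbf{90} (1984), 446--460.

\bibitem{Auslander} L. Auslander, \emph{Bieberbach's theorems on space groups and discrete uniform subgroups of Lie groups}, Ann. of Math. \textbf{71} (1960), 579--590.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BM} S. Brandhorst and G. Mezzedimi, \emph{Borcherds lattices and K3 surfaces of zero entropy}, arXiv:2211.09600.

\bibitem{Collins} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra \textbf{319} (2008), 759--776.

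\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, 1999.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.

\bibitem{DN} S. G. Dani and A. Nogueira, \emph{Continued fractions for complex numbers and values of binary quadratic forms}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3553--3583.

\bibitem{Hersonsky} S. Hersonsky, \emph{A generalization of the Shimizu--Leutbecher and J{\o}rgensen inequalities to M\"obius transformations in $\R^N$}, Proc. Amer. Math. Soc. \textbf{121} (1994), 209--215.

\bibitem{Hurwitz} A. Hurwitz, \emph{\"Uber die Entwicklung complexer Gr\"ossen in Kettenbr\"uche}, Acta Math. \textbf{11} (1887), 187--200.

\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, \emph{Bounds for packings on a sphere and in space}, Problems Inform. Transmission \textbf{14} (1978), 1--17.

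\bibitem{Kamiya} S. Kamiya, \emph{Notes on non-discrete subgroups of $\hat U(1,n;F)$}, Hiroshima Math. J. \textbf{13} (1983), 501--506.

\bibitem{Kellerhals} R. Kellerhals, \emph{Volumes of cusped hyperbolic manifolds}, Topology \textbf{37} (1998), 719--734.

\bibitem{KP} I. Kim and J. R. Parker, \emph{Geometry of quaternionic hyperbolic manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 291--320.

\bibitem{KLD} V. Kivioja and E. Le Donne, \emph{Isometries of nilpotent metric groups}, J. \'Ec. polytech. Math. \textbf{4} (2017), 473--482.

\bibitem{KlL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LVheis} A. Lukyanenko and J. Vandehey, \emph{Continued fractions on the Heisenberg group}, Acta Arith. \textbf{167} (2015), 19--42.

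\bibitem{LVerg} A. Lukyanenko and J. Vandehey, \emph{Ergodicity of Iwasawa continued fractions via markable hyperbolic geodesics}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:1805.09312.

\bibitem{LVconv} A. Lukyanenko and J. Vandehey, \emph{Convergence of improper Iwasawa continued fractions}, arXiv:2205.12801.

\bibitem{LVser} A. Lukyanenko and J. Vandehey, \emph{Serendipitous decompositions of higher-dimensional continued fractions}, arXiv:2303.02249.

\bibitem{LVlag} A. Lukyanenko and J. Vandehey, \emph{A geometric proof of Lagrange's theorem for continued fractions}, arXiv:2603.12425.

\bibitem{Maroti} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem{Martin} G. Martin, \emph{Nondiscrete parabolic characters of the free group $F_2$: supergroup density and Nielsen classes in the complement of the Riley slice}, arXiv:2001.10077.

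\bibitem{Nebe} G. Nebe, \emph{Even lattices with covering radius $<\sqrt2$}, Beitr\"age Algebra Geom. \textbf{44} (2003), 229--234.

\bibitem{Nikulin} V. V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections}, J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem{Prokhorov} M. N. Prokhorov, \emph{The absence of discrete reflection groups with noncompact fundamental polyhedron of finite volume in Lobachevsky space of large dimension}, Math. USSR-Izv. \textbf{28} (1987), 401--411.

\bibitem{Rand} H. Randriambololona, \emph{An upper bound of Singleton type for componentwise products of linear codes}, IEEE Trans. Inform. Theory \textbf{59} (2013), 7936--7939.

\bibitem{Rasala} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem{Rosen} D. Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. \textbf{21} (1954), 549--563.

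\bibitem{Stover} M. Stover, \emph{On the number of ends of rank one locally symmetric spaces}, Geom. Topol. \textbf{17} (2013), 905--924.

\bibitem{Weisfeiler} B. Weisfeiler, \emph{On the size and structure of finite linear groups}, arXiv:1203.1960.

\end{thebibliography}

\end{document}
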